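\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\COR}{COR}
\DeclareMathOperator{\CUT}{CUT}
\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\TSP}{TSP}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Exponential Lower Bounds for Polytopes from One Maximal Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Fiorini, Massar, Pokutta, Tiwary and
de~Wolf that the cut, stable set and traveling salesman polytopes have no
extended formulations of polynomial size. The combinatorial core, first derived
from Razborov's disjointness lemma and later proved by Kaibel and Weltge through
an induction, becomes a single paragraph: a disjoint pair in a rectangle can be
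read off from one maximal set. The reductions are shortened as well. The proof
is self-contained and gives the bound $1.5^n$ for the correlation polytope.
\end{abstract}

\section{Introduction}

A polytope with exponentially many facets may be the projection of a polyhedron
with very few. Yannakakis~\cite{Yan} asked whether this can happen for the
polytope of the traveling salesman problem (TSP), and showed that it cannot if
the polyhedron respects the symmetries of the problem. Fiorini, Massar, Pokutta,
Tiwary and de~Wolf~\cite{FMPTW} removed the symmetry assumption. They proved
lower bounds of $2^{\Omega(n)}$ for the cut polytope, and of
$2^{\Omega(\sqrt n)}$ for the TSP polytope and for certain stable set polytopes.
This paper gives a short proof of all three bounds from first principles.

\subsection{State of the Art}

\paragraph{Extended Formulations}
An \emph{extended formulation} (EF) of a polytope $P\subseteq\RR^d$ is a system
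of linear equations and inequalities in variables $(x,y)$ whose solution set is
mapped onto $P$ by $(x,y)\mapsto x$. Its \emph{size} is the number of
inequalities. The \emph{extension complexity} $\xc(P)$ is the least size of an
EF of $P$. (Appendix~\ref{apx} lists the elementary facts about polytopes that
we use.)

\paragraph{Rectangles and Unique Disjointness}
Write $[n]=\{1,\dots,n\}$. If $A$ and $B$ are families of subsets of $[n]$, call
the rectangle $A\times B$ \emph{valid} if $|a\cap b|\neq1$ for all $a\in A$ and
$b\in B$. Using Yannakakis's factorization theorem, Fiorini et al.\ turn an EF
of size $r$ of the correlation polytope into $r$ valid rectangles that cover all
pairs of disjoint sets. The difficulty is to show that such a cover is large.
For this they use an argument of de~Wolf~\cite{Wolf}, which rests on Razborov's
corruption lemma~\cite{Raz}.

\paragraph{The Proof of Kaibel and Weltge}
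The simplest earlier proof that we know is that of Kaibel and Weltge~\cite{KW}.
They show that a valid rectangle contains at most $2^n$ of the $3^n$ disjoint
pairs, so that $r\geqslant1.5^n$. Their argument is an induction on $n$. The
disjoint pairs of the rectangle are distributed over two subfamilies, according
to the position of the element $n$ and to which neighboring pairs are present.
One then checks that the subfamilies cover all the pairs, that deleting $n$ is
injective on each, and that both images are valid. The stable set and TSP bounds
still require the reductions of~\cite{FMPTW}.

\subsection{Our Contribution}

\begin{itemize}
\item
The main point is a direct proof of the bound $2^n$
(Theorem~\ref{thm:rect}). To each set $T\subseteq[n]$ we attach one pair, given
by an explicit formula, and a maximal choice of $T$ shows that every disjoint
pair of the rectangle occurs. There is no induction, no splitting into
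subfamilies and no computation. The number $2^n$ is just the number of
sets~$T$.

\item
We also shorten the passage to the three polytopes. One criterion
(Theorem~\ref{thm:crit}), proved without nonnegative rank, duality or the theory
of facets, applies directly to correlation and stable set polytopes. For the TSP
we use a single undirected gadget, where~\cite{FMPTW} passes through a 3SAT
formula, a directed graph and an undirected graph. We obtain
\[
\xc(\CUT(n+1))\geqslant1.5^{\,n},\qquad
\xc(\STAB(G_N))\geqslant1.5^{\lfloor\sqrt N\rfloor},\qquad
\xc(\TSP(q))\geqslant1.5^{\lfloor\sqrt{q/18}\rfloor}
\]
for all $n,N\geqslant1$ and $q\geqslant72$, where $G_N$ is an explicit graph on
$N$ vertices. These are the lower bounds of \cite{FMPTW} at full strength.
\end{itemize}

\subsection{Other Related Work}

The statement of Theorem~\ref{thm:rect} and the count $3^n/2^n$ are due to
Kaibel and Weltge; what we add is the proof. Gir\~ao and Snyder~\cite{GS} treat
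other forbidden intersection sizes, again by induction. Our maximal set was
suggested by the classical greedy proof that a hypergraph is $2$-colorable if no
two edges meet in exactly one vertex and no edge has fewer than two
vertices~\cite[Problem~13.33]{Lov}. It is also related to Minty's painting
lemma~\cite{Min}. We are not aware of an earlier use of this idea to count
disjoint pairs.

The remaining steps streamline known ideas. Obtaining rectangles from an EF goes
back to~\cite{Yan}, and our version is close to that of~\cite{KW}. The
inequalities for the correlation polytope are those of~\cite{FMPTW}. Subdividing
edges twice is Poljak's device~\cite{Pol}, and subdivisions were used for lower
bounds on stable set polytopes by Braun, Fiorini and Pokutta~\cite{BFP}.
Yannakakis~\cite{Yan} already obtained stable set polytopes from faces of TSP
polytopes. Storing a bit in the two perfect matchings of an even cycle is a
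standard technique in NP-hardness proofs~\cite{GJ,Ple}.

Larger exponents are known by considerably harder methods: $2^{\Omega(q)}$ for
the TSP polytope~\cite{Rot} and $2^{\Omega(N/\log N)}$ for stable set
polytopes~\cite{GJW}. We do not reprove these later results. None of the works
cited here is needed in our proofs.

\subsection{Organization}

Section~\ref{sec:rect} bounds the number of disjoint pairs in a valid rectangle.
Section~\ref{sec:lb} derives the lower bounds on extension complexity, and
Section~\ref{sec:end} comments on the limits of the method.

\section{A Valid Rectangle Has Few Disjoint Pairs}\label{sec:rect}

\begin{thm}\label{thm:rect}
Let $A$ and $B$ be families of subsets of $[n]$ such that $|a\cap b|\neq1$ for
all $a\in A$ and $b\in B$. Then at most $2^n$ pairs $(a,b)\in A\times B$ are
disjoint.
\end{thm}

\begin{proof}
For $T\subseteq[n]$, let $\alpha(T)$ be the union of the members of $A$
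contained in $T$, and let $\beta(T)$ be the union of the members of $B$ disjoint
from $T$. We show that every disjoint pair $(a,b)\in A\times B$ equals
$(\alpha(T),\beta(T))$ for some $T$.

Choose $T$ maximal subject to $\alpha(T)=a$ and $T\cap b=\emptyset$; the set $a$
itself satisfies both conditions. Then $\beta(T)\supseteq b$. If
$\beta(T)\neq b$, some $b'\in B$ disjoint from $T$ contains an element
$i\notin b$. By maximality $\alpha(T\cup\{i\})\neq\alpha(T)$, so some $a'\in A$
has $a'\setminus T=\{i\}$. But then $a'\cap b'=\{i\}$, a contradiction.
\end{proof}

\section{Lower Bounds on Extension Complexity}\label{sec:lb}

\subsection{A General Criterion}

\begin{thm}\label{thm:crit}
Let $P$ be a polytope and $n\geqslant1$. Suppose there are points $v_b\in P$ and
affine functions $f_a$, nonnegative on $P$, indexed by $a,b\subseteq[n]$, such
that
\[
f_a(v_b)>0\ \text{ if } a\cap b=\emptyset,
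\qquad
f_a(v_b)=0\ \text{ if } |a\cap b|=1 .
\]
Then $\xc(P)\geqslant1.5^n$.
\end{thm}

\begin{proof}
Take an EF of $P$ with $r$ inequalities, solution set $Q$ and projection $\pi$.
For each $b$ fix $z_b\in Q$ with $\pi(z_b)=v_b$. For $k\in[r]$ put
\[
B_k:=\{b\mid\text{inequality $k$ is strict at }z_b\},\qquad
A_k:=\{a\mid |a\cap c|\neq1\text{ for all }c\in B_k\}.
\]
We claim that each of the $3^n$ disjoint pairs $(a,b)$ lies in some
$A_k\times B_k$. Theorem~\ref{thm:rect} then gives $3^n\leqslant r\,2^n$.

Suppose $a\neq\emptyset$, and let $z\in Q$ be the average of the points $z_c$
with $|a\cap c|=1$. For $\varepsilon>0$, the point $z+\varepsilon(z-z_b)$
satisfies the equations of the EF. It is not in $Q$, because $f_a\circ\pi$ has
the value $-\varepsilon f_a(v_b)<0$ there. So it violates some inequality $k$,
and if $\varepsilon$ is small, this inequality must be tight at $z$ and strict
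at $z_b$. Being tight at the average, it is tight at every $z_c$ with
$|a\cap c|=1$. Hence $a\in A_k$ and $b\in B_k$.

The set $a=\emptyset$ lies in every $A_k$, so here we only need an inequality
that is strict at $z_b$. If there were none, $Q$ would be a cone with apex
$z_b$, and its bounded image $P$ would be a single point. But $f_{\{1\}}$ is not
constant on $P$.
\end{proof}

Lower bounds pass from one polytope to another by the following standard
observation.

\begin{lem}\label{lem:face}
If $P$ is a linear image of a face of $P'$ (possibly $P'$ itself), then
$\xc(P)\leqslant\xc(P')$.
\end{lem}

\begin{proof}
To an EF of $P'$ add the equations that define the face and the linear map. The
result is an EF of $P$ with the same number of inequalities.
\end{proof}

\subsection{Cut and Correlation Polytopes}

We identify a set $b\subseteq[n]$ with its characteristic vector. The
\emph{correlation polytope} is
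$\COR(n):=\conv\{bb^\intercal\mid b\subseteq[n]\}$. The \emph{cut polytope}
$\CUT(n+1)$ is the convex hull of the characteristic vectors of the cuts of the
complete graph on $\{0\}\cup[n]$. Each cut separates some $b\subseteq[n]$ from
the other vertices.

\begin{thm}\label{thm:cut}
For all $n\geqslant1$, we have $\xc(\CUT(n+1))=\xc(\COR(n))\geqslant1.5^n$.
\end{thm}

\begin{proof}
Let $v_b:=bb^\intercal$ and
\[
f_a(y):=1-\sum_{i\in a}y_{ii}+\sum_{i,j\in a,\ i\neq j}y_{ij}.
\]
With $t=|a\cap b|$ we have $f_a(v_b)=1-t+t(t-1)=(t-1)^2$. So $f_a$ is
nonnegative on $\COR(n)$, and Theorem~\ref{thm:crit} applies.

The linear map $x_{0i}=y_{ii}$, $x_{ij}=y_{ii}+y_{jj}-2y_{ij}$ is invertible on
symmetric matrices and sends $bb^\intercal$ to the cut defined by $b$. (This is
the covariance map~\cite{DS}.) The equality follows from Lemma~\ref{lem:face}.
\end{proof}

\subsection{Stable Set Polytopes}

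The \emph{stable set polytope} $\STAB(G)$ is the convex hull of the vectors
$\chi^S$, where $S$ is a set of pairwise nonadjacent vertices of $G$ and
$\chi^S$ is its characteristic vector. Let $H_n$ arise from the complete graph
on $[n]$ by replacing each edge $ij$ with a path $i,\,p_{ij},\,p_{ji},\,j$. It
has $n^2$ vertices and $3\binom n2$ edges.

\begin{thm}\label{thm:stab}
For all $n\geqslant1$, we have $\xc(\STAB(H_n))\geqslant1.5^n$. Consequently,
for every $N\geqslant1$ there is an explicit graph $G_N$ on $N$ vertices with
$\xc(\STAB(G_N))\geqslant1.5^{\lfloor\sqrt N\rfloor}$.
\end{thm}

\begin{proof}
Let
\[
f_a(x):=1-\sum_{i\in a}x_i+\sum_{i,j\in a,\ i<j}\bigl(1-x_{p_{ij}}-x_{p_{ji}}\bigr).
\]
At a stable set $S$, each bracket is nonnegative, and it equals $1$ if
$i,j\in S$. With $t=|a\cap S|$ this gives
\[
f_a(\chi^S)\geqslant1-t+\binom t2=\frac{(t-1)(t-2)}2\geqslant0 .
\]
Given $b\subseteq[n]$, extend it to a stable set $S$ as follows: on each path
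with an end outside $b$, choose one such end and add its neighbor on the path.
For $v_b:=\chi^S$ all the other brackets vanish, so
$f_a(v_b)=(t-1)(t-2)/2$ with $t=|a\cap b|$. This is $1$ for $t=0$ and $0$ for
$t=1$, and Theorem~\ref{thm:crit} applies.

For $G_N$, add isolated vertices to $H_{\lfloor\sqrt N\rfloor}$ and use
Lemma~\ref{lem:face}.
\end{proof}

\subsection{TSP Polytopes}

The \emph{TSP polytope} $\TSP(q)$ is the convex hull of the characteristic
vectors of the tours (Hamiltonian cycles) of the complete graph on $q$ vertices,
which we call \emph{cities}.

\begin{lem}\label{lem:tsp}
Let $G$ be a graph with $m\geqslant1$ edges and no isolated vertex. For every
$q\geqslant12m$, the polytope $\STAB(G)$ is a projection of a face of $\TSP(q)$.
\end{lem}

\begin{proof}
For each vertex $u$ of $G$, of degree $d$, take a \emph{ring} $C_u$: a cycle on
$4d$ new cities, with edges alternately red and blue. Mark every second red
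edge, and assign the $d$ marked edges bijectively to the edges of $G$ at $u$.
For each edge of $G$, join its two marked edges by two black edges to form a
$4$-cycle, called a \emph{square}. Join each ring city that is on no square to a
new city of its own by a black \emph{pendant} edge (Figure~\ref{fig}). This uses
$\sum_u6\deg(u)=12m$ cities. Every ring city is on exactly one black edge, and
every blue edge has an end that carries a pendant edge.

Let $F$ be the face of $\TSP(q)$ on which $x_e=1$ for all black edges, and
$x_e=0$ for all uncolored edges with an end on a ring. A tour in $F$ uses
exactly one ring edge at each ring city. So on each ring it uses either
precisely the red edges or precisely the blue edges. The vertices of $G$ with a
red ring form a stable set $S$, since a tour cannot contain a square. Keeping
the coordinate of one red edge per ring maps the tour to $\chi^S$.

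It remains to see that every stable set $S$ occurs. Take all black edges, the
red edges of $C_u$ for $u\in S$, and the blue edges of $C_u$ for $u\notin S$.
Ring cities now have degree $2$, and all other cities have degree at most $1$. A
cycle in this graph cannot visit an end of a pendant edge. It therefore uses
only edges of squares, and as these are vertex-disjoint, it is a square. This is
impossible because $S$ is stable. So the cities are partitioned into paths, some
perhaps trivial, whose ends lie off the rings. Linking these paths end to end
gives a tour in $F$ that maps to $\chi^S$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.2cm,y=0.9cm]
\foreach \y in {0,1}{
  \foreach \x in {0,2,4}{\draw[red,very thick] (\x,\y)--(\x+1,\y);}
  \foreach \x in {1,3}{\draw[blue,very thick,dashed] (\x,\y)--(\x+1,\y);}
  \draw[blue,very thick,dashed] (-0.6,\y)--(0,\y) (5,\y)--(5.6,\y);
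}
\draw (2,0)--(2,1) (3,0)--(3,1);
\foreach \x in {0,1,4,5}{
  \draw (\x,1)--(\x,1.7) (\x,0)--(\x,-0.7);
  \draw[fill=white] (\x,1.7) circle (2pt);
  \draw[fill=white] (\x,-0.7) circle (2pt);
}
\foreach \y in {0,1}{\foreach \x in {0,...,5}{\fill (\x,\y) circle (2pt);}}
\node at (-1.1,1) {$C_u$};
\node at (-1.1,0) {$C_v$};
\end{tikzpicture}
\caption{Two rings near the square of an edge $uv$. Red edges are thick and
solid, blue edges are dashed, and black edges are vertical.}
\label{fig}
\end{figure}

\begin{thm}\label{thm:tsp}
For all $q\geqslant72$, we have
$\xc(\TSP(q))\geqslant1.5^{\lfloor\sqrt{q/18}\rfloor}$.
\end{thm}

\begin{proof}
Let $n=\lfloor\sqrt{q/18}\rfloor\geqslant2$. The graph $H_n$ has no isolated
vertex, and its $m$ edges satisfy $12m=18n(n-1)\leqslant q$. Apply
Lemmas~\ref{lem:tsp} and~\ref{lem:face} and Theorem~\ref{thm:stab}.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

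The proof of Theorem~\ref{thm:cut} amounts to an encoding: a disjoint pair is
determined by one inequality $k$ of the EF and one set $T\subseteq[n]$. The
bound in Theorem~\ref{thm:rect} is attained when $A$ consists of all subsets of
a set and $B$ of all subsets of its complement. Moreover, Sergeev~\cite{Ser} has
shown that $n^{O(1)}1.5^n$ valid rectangles suffice to cover all disjoint pairs.
Closing the gap between $1.5^n$ and the trivial upper bound $2^n$ on
$\xc(\COR(n))$ from below would therefore take more than this covering problem.

\begin{thebibliography}{99}

\bibitem{BFP} G.~Braun, S.~Fiorini and S.~Pokutta.
Average case polyhedral complexity of the maximum stable set problem.
arXiv:1311.4001.

\bibitem{DS} C.~De~Simone.
The cut polytope and the Boolean quadric polytope.
\emph{Discrete Math.} 79:71--75, 1990.

\bibitem{FMPTW} S.~Fiorini, S.~Massar, S.~Pokutta, H.~R.~Tiwary and R.~de~Wolf.
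Exponential lower bounds for polytopes in combinatorial optimization.
\emph{J. ACM} 62(2), 2015. arXiv:1111.0837.

\bibitem{GJ} M.~R.~Garey and D.~S.~Johnson.
\emph{Computers and Intractability}. Freeman, 1979.

\bibitem{GS} A.~Gir\~ao and R.~Snyder.
Disjoint pairs in set systems with restricted intersection.
arXiv:1706.06994.

\bibitem{GJW} M.~G\"o\"os, R.~Jain and T.~Watson.
Extension complexity of independent set polytopes.
\emph{SIAM J. Comput.} 47(1):241--269, 2018.

\bibitem{KW} V.~Kaibel and S.~Weltge.
A short proof that the extension complexity of the correlation polytope grows
exponentially. \emph{Discrete Comput. Geom.} 53(2):397--401, 2015.

\bibitem{Lov} L.~Lov\'asz.
\emph{Combinatorial Problems and Exercises}. North-Holland, 1979.

\bibitem{Min} G.~J.~Minty.
On the axiomatic foundations of the theories of directed linear graphs,
electrical networks and network-programming.
\emph{J. Math. Mech.} 15:485--520, 1966.

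\bibitem{Ple} J.~Plesn\'{\i}k.
The NP-completeness of the Hamiltonian cycle problem in planar digraphs with
degree bound two. \emph{Inform. Process. Lett.} 8(4):199--201, 1979.

\bibitem{Pol} S.~Poljak.
A note on stable sets and colorings of graphs.
\emph{Comment. Math. Univ. Carolinae} 15:307--309, 1974.

\bibitem{Raz} A.~A.~Razborov.
On the distributional complexity of disjointness.
\emph{Theoret. Comput. Sci.} 106(2):385--390, 1992.

\bibitem{Rot} T.~Rothvo\ss.
The matching polytope has exponential extension complexity.
\emph{J. ACM} 64(6), 2017.

\bibitem{Ser} I.~S.~Sergeev.
Upper bounds for the monotone rank of the unique disjointness matrix.
arXiv:2607.27014, 2026.

\bibitem{Wolf} R.~de~Wolf.
Nondeterministic quantum query and communication complexities.
\emph{SIAM J. Comput.} 32(3):681--699, 2003.

\bibitem{Yan} M.~Yannakakis.
Expressing combinatorial optimization problems by linear programs.
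\emph{J. Comput. System Sci.} 43(3):441--466, 1991.

\end{thebibliography}

\appendix
\section{Background on Polytopes}\label{apx}

A \emph{polytope} is a set $P=\conv(V)$ with $V\subseteq\RR^d$ finite. An affine
function is nonnegative on $P$ as soon as it is nonnegative on $V$, and a linear
map $\pi$ satisfies $\pi(P)=\conv(\pi(V))$. A \emph{face} of $P$ is the set of
points of $P$ at which some given inequalities, all valid on $P$, hold with
equality. It is the convex hull of the points of $V$ that it contains. These
facts are immediate from the definition of a convex combination.

\end{document}
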